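# The exact drift threshold for distributed unbiased extremum seeking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of agents must track the minimizer of a sum of drifting costs. Each agent measures only the value of its own cost at its own position. Li, Yang, Fridman, Diagne and Sun obtain error $O(1/\phi)$ with probing frequency of order $\phi^{p+1}$ when the drift is $O(\phi^c)$ and $c<p-2$. We show that the exact threshold is $c\le\max\{2p,p-1\}$. A new sinusoidal extremum seeker attains it, and no deterministic causal algorithm goes beyond it. In particular, we obtain global exponential convergence at constant frequency, and exact tracking of persistently moving minimizers with bounded velocity. Only the sum of the costs must be strongly convex, and the network may be unbalanced and switching.

## 1. Previous results and what is new

Time runs over $[0,T)$, where $T\le\infty$. Agent $i\in\{1,\dots,N\}$ steers $x_i(t)\in\mathbb R^d$, measures $y_i(t)=f_i(x_i(t),t)$, and communicates with its neighbours. The goal is to track the minimizer $x^*(t)$ of $f=\sum_i f_i$.

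### Previous results

The strongest distributed result I know is that of Li et al. [1, Theorems 1 and 2]. They take $f_i(x,t)=F_i(x,\zeta(t))$ and assume the following.

- Each $F_i$ is $C^3$, and is strongly convex in $x$ with Lipschitz gradient.
- The digraph is fixed, strongly connected and weight-balanced.
- The signal $\zeta$ and all minimizers are bounded. The first two derivatives of $\zeta$ and $x^*$ are $O(\phi^c)$.
- The function $\phi$ belongs to one of three explicit families, all satisfying $\dot\phi=O(\phi^p)$.

If $c<p-2$ and certain linear matrix inequalities are feasible, they obtain error $O(1/\phi)$ semi-globally, at frequency $\omega\phi^{p+1}$. Constant frequency is the case $p=-1$. There they need $c<-3$, and the best rate is $t^{-1/2}$. They note that their analysis precludes exponential rates because the local gradients do not vanish at $x^*$.

The paper [2] treats static costs and also uses growing frequencies to obtain exponential rates. The earlier schemes [3, 4] reach only a neighbourhood of a static minimizer.

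For a single agent with a strongly convex cost, Yilmaz, Diagne and Krstic [5] obtain exponential rates at constant frequency. When one exponent $c$ bounds the drift of both the minimizer and the optimal value, their condition is $c<p-1$.

For static costs, distributed linear convergence is also known in a different model, namely discrete time with several function queries per step [6]. I know of no lower bound for the problem of [1].

### The main result

We say that the agents **track with accuracy $\varepsilon(t)$ at frequency $\Omega(t)$** if each $x_i$ is $C^2$ and
$$
|x_i-x^*|=O(\varepsilon),\qquad |\dot x_i|=O(\Omega\varepsilon),\qquad |\ddot x_i|=O(\Omega^2\varepsilon)\quad\text{on }[0,T). \tag{1}
$$
The last two bounds are the velocity and acceleration of a sinusoid with amplitude $\varepsilon$ and frequency $\Omega$. The probe in [1] has these orders, with $\varepsilon=1/\phi$ and $\Omega=\phi^{p+1}$.

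Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Our assumption on the costs is:

**(A)** Each $f_i$ is $C^2$ in $(x,t)$, and $\nabla f_i(\cdot,t)$ is $M$-Lipschitz. The sum $f(\cdot,t)$ is $m$-strongly convex, and $|x^*(t)|\le R$.

**Theorem 1 (exact threshold).** Let $p,c\in\mathbb R$. Let $\phi$ be $C^1$ and nondecreasing, with $\phi(0)=1$, $\phi(t)\to\infty$ as $t\to T$, and $\dot\phi=O(\phi^{p+2})$. Fix any strongly connected digraph. Consider costs $f_i=F_i(x,\zeta(t))$ satisfying (A), where $F_i$ and $\zeta$ are $C^2$, $\zeta$ is bounded, and $|\dot\zeta|+|\ddot\zeta|=O(\phi^c)$.

**(a)** Suppose $c\le\max\{2p,p-1\}$. For each bounded set of initial positions and all sufficiently large $\omega$, the algorithm of Section 2 tracks with accuracy $1/\phi$ at frequency $\omega\phi^{p+1}$.

**(b)** Suppose in addition that, for some $K$, all $x$, and all $\zeta$ in the range of $\zeta(\cdot)$,
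$$
|\partial_\zeta\nabla F_i|\le K\langle x\rangle,\qquad |\partial_\zeta F_i|+|\partial_\zeta^2F_i|\le K\langle x\rangle^2. \tag{2}
$$
Then the conclusion is global. One tuning works for all initial positions, independently of $K$, $R$ and the size of the drift.

**(c)** Suppose $c>\max\{2p,p-1\}$. Then no deterministic causal algorithm, even a centralized one, tracks with accuracy $1/\phi$ at frequency $\phi^{p+1}$ on all instances. This holds already for a uniformly bounded family of quadratic costs that satisfies (2) and the cost and drift assumptions of [1].

Condition (2) covers all static costs, and quadratics whose coefficients depend smoothly on $\zeta$. The table lists the main consequences.

| | Li et al. [1] | This paper |
|---|---|---|
| Drift exponent | $c<p-2$ | $c\le\max\{2p,p-1\}$, optimal |
| Static costs, constant frequency | error $t^{-1/2}$ | error $e^{-at}$, any $a>0$ |
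| Drift $t^{-a}$, constant frequency | $t^{-r}$ with $r<a/3$, $r\le1/2$ | $t^{-a/2}$, optimal |
| Persistent drift ($c=0$) | $p>2$, unbounded velocity | $p=0$, optimal, bounded velocity |
| Strong convexity | each cost | only the sum |
| Network | fixed, balanced | unbalanced, switching (Theorem 2) |
| Initial positions | semi-global | semi-global, and global under (2) |

The case $p=c=0$ allows both $\phi=e^{at}$ and the prescribed-time rate $\phi=T/(T-t)$. For this class of costs, the threshold also improves the single-agent condition $c<p-1$ of [5].

### Method and credit

Each agent regresses its measurement on its actual motion. The large local gradient is then part of the regression model and does not act as a disturbance.

The difficulty is that the agent's own movement can overwhelm a vanishing probe. We let the probe amplitude accumulate the agent's recent path length. A sign-change argument (Lemma 3) shows that the regression is then uniformly persistently exciting along every trajectory. No averaging is needed.

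Several ingredients are borrowed:

- decaying probes and time rescaling, from [1, 5];
- gradient estimation as parameter estimation, from [7];
- the general idea of adapting the probe amplitude, as in [8];
- the network layer, which is continuous-time push–pull gradient tracking [9, 10] or the PI law of [11];
- small-gain analysis in weighted norms, from [12].

## 2. The algorithm and the general upper bound

A **schedule** is a pair $(\varepsilon,\Omega)$ of positive $C^1$ functions on $[0,T)$, where $\varepsilon\le1$ is nonincreasing and tends to $0$. It is **$\lambda$-slow** if
$$|\dot\varepsilon|\le\lambda\Omega\varepsilon,\qquad |\dot\Omega|\le\lambda\Omega^2.$$
The phase $\tau=\int_0^t\Omega$ then tends to infinity, since $\log\varepsilon\to-\infty$.

We regard all signals as functions of $\tau$. A prime denotes $d/d\tau$, while dots and $\partial_t$ refer to physical time. Put $\theta=\Omega'/\Omega$, so that $|\theta|\le\lambda$. For $\sigma\le\tau$,
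$$
\varepsilon(\sigma)\le e^{\lambda(\tau-\sigma)}\varepsilon(\tau),\qquad \Omega(\sigma)\le e^{\lambda(\tau-\sigma)}\Omega(\tau). \tag{3}
$$

We assume the following about the network and the drift.

**(G)** Agent $i$ hears agent $j\ne i$ with a measurable weight $a_{ij}(\tau)\in[0,1]$, and $a_{ii}=0$. There are $B,a_0>0$ such that, for every $\tau$, the pairs with $\int_\tau^{\tau+B}a_{ij}\ge a_0$ form a strongly connected digraph.

**(D)** For some $D\ge0$ and all $i,x,t$, we have $|\partial_t\nabla f_i|\le D\Omega\varepsilon\langle x\rangle$. Moreover, one of the following holds:

- **(D1)** $|\partial_tf_i|\le D\Omega\varepsilon^2\langle x\rangle^2$ everywhere;
- **(D2)** $|\partial_t^2f_i|\le D\Omega^2\varepsilon^2\langle x\rangle^2$ everywhere, and the inequality in (D1) holds at $t=0$.

**The filter.** For a scalar or vector signal $v$, define $\mathcal Hv=v-\alpha$, where
$$
\alpha'=\beta/\Omega+(2+\theta)(v-\alpha),\qquad \beta'=\Omega(v-\alpha),\qquad \alpha(0)=v(0),\quad\beta(0)=0. \tag{4}
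$$

**The algorithm.** Let $S(\tau)=(\sin\tau,\sin2\tau,\dots,\sin d\tau)$, and let $\kappa>0$ be a gain. Agent $i$ computes $X_i=\mathcal Hx_i$ and $Y_i=\mathcal Hy_i$, and runs
$$
\begin{aligned}
x_i&=q_i+r_iS(\tau),\\
q_i'&=u_i:=\sum_ja_{ij}(q_j-q_i)-\kappa s_i, & s_i&:=g_i+z_i,\\
z_i'&=\sum_j(a_{ij}s_j-a_{ji}s_i),\\
r_i'&=-\tfrac14r_i+h_i, & h_i&:=\big(\varepsilon^2\langle q_i\rangle^2+100^2|u_i|^2\big)^{1/2},\\
g_i'&=r_i^{-2}X_i\,(Y_i-X_i\cdot g_i).
\end{aligned} \tag{5}
$$
Here $q_i$ is the centre of the probe, $r_i$ is its amplitude, and $g_i$ estimates the local gradient. The position $q_i(0)=x_i(0)$ is arbitrary. The other states start at $g_i(0)=z_i(0)=0$ and $r_i(0)=\varepsilon(0)\langle q_i(0)\rangle$.

No measurement is differentiated, and $\dot x_i$ is an explicit function of the controller states. Each agent transmits $(q_i,s_i)$ and must know its total outgoing weight $\sum_j a_{ji}$.

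**Theorem 2.** There are $\kappa_0,c_1>0$, depending only on $N,d,m,M,B,a_0$, with the following property. Let $0<\kappa\le\kappa_0$, and let the schedule be $\lambda$-slow with $\lambda\le c_1\kappa$. Assume (A), (G) and (D), with any $R$ and $D$. Then, from every initial position, the solution of (5) exists on $[0,T)$ and
$$|x_i-x^*|=O(\varepsilon),\qquad |\dot x_i|=O(\Omega\varepsilon).$$
If the weights are constant, all of (1) holds.

If the weights are constant and balanced, the $z$-equation may be replaced by
$$
z_i'=\frac\nu\kappa\sum_ja_{ij}(q_i-q_j), \tag{6}
$$
with a small $\nu>0$ depending only on the graph. The constants then also depend on the graph. Only $q_i$ is transmitted in this version, so messages have the same size as in [1].

In Sections 3 and 4, the positive constants $C$ and $\mu$ depend only on $N,d,m,M,B,a_0$. In particular, **they do not depend on $\kappa$, $D$, $R$, the schedule or the initial data.** We take $\kappa\le1$ and $\lambda\le1/20$. Differential relations hold almost everywhere.

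## 3. The gradient estimator

Fix one agent and drop its index, so that in this section $f$ is its local cost. All statements hold on the interval of existence of the solution, whatever the signal $u=q'$ is. Throughout, $0\le\sigma\le\tau$ and $\Delta=\tau-\sigma$.

**Lemma 1.** We have $r\ge\varepsilon\langle q\rangle$, and
$$
r(\sigma)\le e^{\Delta/4}r(\tau),\qquad |q(\sigma)-q(\tau)|\le\frac{e^{\Delta/4}}{100}r(\tau),\qquad |x(\sigma)-q(\tau)|\le\sqrt d\,e^{\Delta/4}r(\tau), \tag{7}
$$
$$
\int_0^\tau e^{-\Delta/2}|x'(\sigma)|\,d\sigma\le Cr(\tau). \tag{8}
$$

*Proof.* We have $(\varepsilon\langle q\rangle)'\le|u|$ and $h\ge\frac12(\varepsilon\langle q\rangle+100|u|)$. Hence $v=r-\varepsilon\langle q\rangle$ satisfies $v'\ge-v/4$ and $v(0)=0$, so $v\ge0$.

Integrating the equation for $r$ gives
$$r(\sigma)+\int_\sigma^\tau h\le e^{\Delta/4}r(\tau).$$
Since $|q'|\le h/100$ and $|S|\le\sqrt d$, this proves (7).

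Finally, $|x'|\le C(r+h)$. The first bound in (7), together with $\int_0^\tau e^{-\Delta/4}h(\sigma)\,d\sigma\le r(\tau)$, gives (8). ∎

Define the true gradient, the normalized regressor and the normalized residual by
$$\gamma(\tau)=\nabla f(q(\tau),\tau),\qquad \psi=X/r,\qquad \rho=(Y-\gamma\cdot X)/r.$$

**Lemma 2.** We have $|\psi|\le C$ and $|\rho|\le Cr+CD\varepsilon(\langle q\rangle+r)$.

*Proof.* By (4), $W=\Omega\,\mathcal Hv$ satisfies
$$W'=\Omega v'-2W-\beta,\qquad \beta'=W,\qquad W(0)=\beta(0)=0.$$
Solving this constant-coefficient system gives
$$
\mathcal Hv(\tau)=\int_0^\tau k(\Delta)\frac{\Omega(\sigma)}{\Omega(\tau)}v'(\sigma)\,d\sigma,\qquad k(\Delta)=(1-\Delta)e^{-\Delta}. \tag{9}
$$
By (3), the kernel $k(\Delta)\Omega(\sigma)/\Omega(\tau)$ is at most $Ce^{-0.9\Delta}$ in absolute value. So (8) gives $|X|\le Cr$.

Now fix $\tau$, and let $q,r,\gamma,\varepsilon,\Omega$ without arguments denote values at $\tau$. By (9), $Y-\gamma\cdot X$ is the integral of the kernel against
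$$
y'(\sigma)-\gamma\cdot x'(\sigma)
=\big(\nabla f(x(\sigma),\sigma)-\gamma\big)\cdot x'(\sigma)
+\frac{\partial_tf(x(\sigma),\sigma)-\partial_tf(q,\sigma)}{\Omega(\sigma)}
+\frac{\partial_tf(q,\sigma)}{\Omega(\sigma)} .
$$
We bound the three contributions.

*First term.* By (A), (D), (3) and (7),
$$|\nabla f(x(\sigma),\sigma)-\gamma|\le M|x(\sigma)-q|+D\Delta e^{\lambda\Delta}\varepsilon\langle q\rangle\le Ce^{\Delta/4}(r+D\varepsilon\langle q\rangle).$$
By (8), the contribution is at most $Cr(r+D\varepsilon\langle q\rangle)$.

*Second term.* Apply the bound on $\partial_t\nabla f$ along the segment from $q$ to $x(\sigma)$. The term is at most
$$D\varepsilon(\sigma)\big(\langle q\rangle+|x(\sigma)-q|\big)|x(\sigma)-q|\le Ce^{0.55\Delta}D\varepsilon(\langle q\rangle+r)r .$$
Its contribution is at most $CD\varepsilon(\langle q\rangle+r)r$.

*Third term.* Put $b(\sigma)=\partial_tf(q,\sigma)$ and $A=D\Omega\varepsilon^2\langle q\rangle^2$. The contribution is $\Omega^{-1}\int_0^\tau k(\Delta)b(\sigma)\,d\sigma$.

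Under (D1), $|b(\sigma)|\le Ae^{3\lambda\Delta}$. Under (D2), $|b(0)|\le Ae^{3\lambda\tau}$ and $|b'(\sigma)|\le Ae^{3\lambda\Delta}$, and integration by parts gives
$$\int_0^\tau k(\Delta)b(\sigma)\,d\sigma=\tau e^{-\tau}b(0)+\int_0^\tau\Delta e^{-\Delta}b'(\sigma)\,d\sigma.$$
In both cases the contribution is at most $CD\varepsilon^2\langle q\rangle^2$. By Lemma 1, this is at most $CD\varepsilon\langle q\rangle r$.

Adding the three bounds and dividing by $r$ proves the lemma. ∎

The next lemma is the key step. It places no upper bound on how fast the agent moves or how fast $r$ grows.

**Lemma 3 (excitation along every trajectory).** There is an absolute constant $c_0>0$ such that
$$\|\xi\cdot\psi\|_{L^2(I)}\ge c_0$$
for every unit vector $\xi$ and every window $I=[\tau_0,\tau_0+4\pi]$. Consequently, the transition matrix of $v'=-\psi\psi^{\mathsf T}v$ from $\sigma$ to $\tau$ has norm at most $Ce^{-\mu\Delta}$.

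*Proof.* Put $\Lambda=\|\xi\cdot\psi\|_{L^2(I)}$. For $\tau\in I$, (7) and the Cauchy–Schwarz inequality give
$$\int_{\tau_0}^\tau|\xi\cdot X|\le e^\pi\sqrt{4\pi}\,\Lambda\,r(\tau).$$
Let $\alpha,\beta$ be the filter states for the signal $x$. Integrating (4) and using $t'=1/\Omega$, we get
$$
\alpha(\tau)=\alpha(\tau_0)+\beta(\tau_0)\big(t(\tau)-t(\tau_0)\big)+\int_{\tau_0}^\tau(2+\theta)X+\int_{\tau_0}^\tau\!\int_{\tau_0}^{\sigma}\frac{\Omega(\sigma_1)}{\Omega(\sigma)}X(\sigma_1)\,d\sigma_1\,d\sigma .
$$
By (3), the $\xi$-components of the last two terms total at most $C_0\Lambda r(\tau)$ in absolute value, where $C_0$ is an absolute constant. Define
$$\ell(\tau)=\xi\cdot\Big(\alpha(\tau_0)-q(\tau_0)+\beta(\tau_0)\big(t(\tau)-t(\tau_0)\big)\Big).$$
We have $rS=X+\alpha-q$. Also $|q(\tau)-q(\tau_0)|\le r(\tau)/4$, by (7) and $e^\pi<25$. Therefore
$$
\big|\xi\cdot S-\ell/r\big|\le|\xi\cdot\psi|+C_0\Lambda+\tfrac14\qquad\text{on }I. \tag{10}
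$$

The function $\ell$ is monotone. So on one of the two halves of $I$, call it $I'$, the function $\ell/r$ does not change sign.

The function $\xi\cdot S$ is odd and $2\pi$-periodic, and its square has integral $\pi$ over a period. Its positive and negative parts therefore each have $L^2(I')$ norm $\sqrt{\pi/2}$. On $I'$, the left side of (10) dominates one of these parts. Hence
$$\sqrt{\pi/2}\le(1+\sqrt{2\pi}\,C_0)\Lambda+\tfrac14\sqrt{2\pi}.$$
Since $\frac14\sqrt{2\pi}=\frac12\sqrt{\pi/2}$, this proves $\Lambda\ge c_0$.

The consequence is the classical persistent-excitation argument. Let $v'=-\psi\psi^{\mathsf T}v$ and $E=\|\psi\cdot v\|_{L^2(I)}$. Then $|v|^2$ is nonincreasing and drops by $2E^2$ over $I$. Since $|\psi|\le C$, we have $|v-v(\tau_0)|\le CE$ on $I$. Thus
$$c_0|v(\tau_0)|\le\|\psi\cdot v(\tau_0)\|_{L^2(I)}\le CE.$$
So $|v|$ contracts by a fixed factor over each window. ∎

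## 4. Proof of Theorem 2

Symbols without an agent index now denote stacked vectors. Put
$$(Lq)_i=\sum_ja_{ij}(q_i-q_j),\qquad(\tilde Ls)_i=\sum_j(a_{ji}s_i-a_{ij}s_j),\qquad \operatorname{diam}q=\max_{i,j}|q_i-q_j|.$$
Let $P(\tau,\sigma)$ and $Q(\tau,\sigma)$ be the transition matrices of $-L$ and $-\tilde L$. They are row-stochastic and column-stochastic, respectively. The following mixing estimates are standard.

**Lemma 4.** For $\sigma\le\tau$:

1. $\operatorname{diam}(P(\tau,\sigma)v)\le Ce^{-\mu(\tau-\sigma)}\operatorname{diam}v$.
2. $|Q(\tau,\sigma)v|\le Ce^{-\mu(\tau-\sigma)}|v|$ whenever $\sum_iv_i=0$.
3. The probability vector $w(\tau)=Q(\tau,0)\mathbf 1/N$ has all entries at least some $w_0=w_0(N,B,a_0)>0$.

*Proof.* Both $NI-L$ and $NI-\tilde L$ dominate the matrix $(a_{ij})$ entrywise. By the Peano–Baker series, over a window of length $B$ both transition matrices dominate $e^{-NB}\big(I+\int(a_{ij})\big)$.

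By (G), the set of nodes reached from a given node grows in each window until it contains all nodes. Hence, over an interval of length $NB$, all entries of both matrices are at least $\varpi=(e^{-NB}\min\{1,a_0\})^N$.

Subtracting $\varpi\mathbf 1\mathbf 1^{\mathsf T}$ shows that, over such an interval, $P$ contracts the diameter by the factor $1-N\varpi$. Likewise $Q$ contracts $\sum_i|v_i|$ by this factor on zero-sum vectors. Neither quantity increases over shorter intervals. This proves parts 1 and 2.

For part 3, the entries of $w(\tau)$ are at least $\varpi$ when $\tau\ge NB$, and at least $e^{-N^2B}/N$ before that. ∎

**Step 0: existence.** Put $\tilde g_i=g_i-\gamma_i$. The estimator equation and (D) give
$$
g_i'=-\psi_i\psi_i^{\mathsf T}\tilde g_i+\psi_i\rho_i,\qquad |\gamma_i'|\le M|u_i|+D\varepsilon\langle q_i\rangle. \tag{11}
$$
The system is locally Lipschitz in its state where all $r_i>0$, and Lemma 1 gives $r_i\ge\varepsilon$. By Lemma 2 and (11), on bounded phase intervals the derivative of $(q,r,z,g)$ is bounded by an affine function of its norm. The filters are linear systems driven by $x$ and $y$. Gronwall's inequality therefore gives existence for all $\tau\ge0$.

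**Notation for the estimates.** Fix a horizon $\tau_1$, and set $\|v\|=\sup_{[0,\tau_1]}|v|/\varepsilon$. By (3), if $\lambda\le a/2$, then
$$
|v(\tau)|\le e^{-a\tau}v_0+\int_0^\tau e^{-a(\tau-\sigma)}|b(\sigma)|\,d\sigma\ \text{ on }[0,\tau_1]
\quad\Longrightarrow\quad \|v\|\le\frac{v_0}{\varepsilon(0)}+\frac2a\|b\|. \tag{12}
$$
Let $\mu\le1/4$ be a decay rate valid in both Lemmas 3 and 4. Take $c_1=\min\{1/20,\ \mu/2,\ mw_0/2\}$. Define
$$
Z=\sum_i\big(|q_i-x^*|+r_i\big),\qquad E_0=1+R+\sum_i\big(|x_i(0)|+|\nabla f_i(x_i(0),0)|\big),
$$
$$
J=\frac{E_0}{\varepsilon(0)}+(1+D)\Big(1+R+\sup_{[0,\tau_1]}Z\Big).
$$
Note that $(1+D)(\langle q_i\rangle+r_i)\le J$ on $[0,\tau_1]$.

**Step 1: the estimators.** Since $h_i\le\varepsilon\langle q_i\rangle+100|u_i|$, (12) gives $\|r\|\le C(J+\|u\|)$. Lemma 2 and (11) give the same bound for $\|\rho\|$ and $\|\gamma'\|$. Now apply Lemma 3 and (12) to
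$$\tilde g_i'=-\psi_i\psi_i^{\mathsf T}\tilde g_i+\psi_i\rho_i-\gamma_i'.$$
Together with (11), this yields
$$
\|r\|+\|\tilde g\|+\|g'\|\le C(J+\|u\|). \tag{13}
$$

**Step 2: disagreement.** The sum $\sum_iz_i$ stays zero, so $G:=\sum_ig_i=\sum_is_i$. Put $\hat s_i=s_i-w_iG$. Then
$$\hat s'=-\tilde L\hat s+(g'-wG'),\qquad \hat s(0)=0.$$
The input has zero sum, so Lemma 4 and (12) give $\|\hat s\|\le C\|g'\|$.

Similarly, $q'=-Lq-\kappa s$ gives $\|\operatorname{diam}q\|\le C(J+\kappa\|s\|)$. Since $|u_i|\le N\operatorname{diam}q+\kappa|s_i|$, the same bound holds for $\|u\|$. Combining these bounds with (13) and using $J\le J/\kappa$,
$$
\Gamma:=\|r\|+\|u\|+\|\tilde g\|+\|g'\|+\|\hat s\|+\|\operatorname{diam}q\|\le C\big(J/\kappa+\kappa\|s\|\big). \tag{14}
$$

**Step 3: descent.** Let $\pi(\tau)^{\mathsf T}=N^{-1}\mathbf 1^{\mathsf T}P(\tau_1,\tau)$. This is a probability vector, and $(\pi^{\mathsf T})'=\pi^{\mathsf T}L$. The weighted mean $\bar q=\sum_i\pi_iq_i$ therefore satisfies
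$$\bar q'=-\kappa\sum_i\pi_is_i=-\kappa(\pi\cdot w)G-\kappa\sum_i\pi_i\hat s_i,\qquad w_0\le\pi\cdot w\le1.$$
Moreover,
$$|G-\nabla f(\bar q,\tau)|\le\sum_i|\tilde g_i|+NM\operatorname{diam}q\le C\varepsilon\Gamma.$$
Differentiating $\nabla f(x^*,\tau)=0$ gives $|(x^*)'|\le ND\varepsilon(1+R)/m\le C\varepsilon J$. By strong convexity,
$$|\bar q-x^*|'\le-\kappa mw_0|\bar q-x^*|+C\varepsilon(\kappa\Gamma+J).$$
Since $\lambda\le\kappa mw_0/2$, (12) gives $\|\bar q-x^*\|\le C(\Gamma+J/\kappa)$.

We also have $|s_i|\le|\hat s_i|+|G|\le C\varepsilon\Gamma+NM|\bar q-x^*|$. With (14), this gives
$$\|s\|\le C\big(J/\kappa+\kappa\|s\|\big).$$
Choose $\kappa_0\le1$ so that $C\kappa_0\le1/2$ in this inequality. All norms are finite, so the last term can be absorbed. We obtain
$$
\|Z\|+\Gamma+\|s\|\le C_1J, \tag{15}
$$
where $C_1=C/\kappa\ge1$ does not depend on $\tau_1$, $D$, $R$, the schedule or the initial data.

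**Step 4: bounding $J$.** Choose $\tau_*$ with $C_1(1+D)\varepsilon(\tau_*)\le1/2$. We have
$$\sup_{[0,\tau_1]}Z\le\sup_{[0,\tau_*]}Z+\varepsilon(\tau_*)\|Z\|.$$
The first term is finite by Step 0. Substituting in (15) and absorbing the second term bounds $\|Z\|$ independently of $\tau_1$. Hence $J$, $\Gamma$ and $\|s\|$ are also bounded independently of $\tau_1$.

We record a special case for later. If $C_1(1+D)\varepsilon(0)\le1/2$, we can use $\sup_{[0,\tau_1]}Z\le\varepsilon(0)\|Z\|$ instead. Then (15) gives the explicit bound
$$
Z(\tau)\le3C_1E_0\,\varepsilon(\tau)/\varepsilon(0). \tag{16}
$$

**Step 5: position, velocity and acceleration.** We have $|x_i-x^*|\le\sqrt d\,Z=O(\varepsilon)$. The centres $q_i$ are bounded, and $r,u,h,s,g'$ are all $O(\varepsilon)$. Hence $\dot x_i=\Omega x_i'=O(\Omega\varepsilon)$.

Now suppose the weights are constant. Then $u$ and $h$ are $C^1$, so $x$ is $C^2$. Both $s'=-\tilde Ls+g'$ and $u'=-Lu-\kappa s'$ are $O(\varepsilon)$. Also
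$$|h_i'|\le|\varepsilon'|\langle q_i\rangle+\varepsilon|u_i|+100|u_i'|=O(\varepsilon).$$
Thus $r''$ and $x''$ are $O(\varepsilon)$, and $\ddot x=\Omega^2(x''+\theta x')=O(\Omega^2\varepsilon)$.

**The variant (6).** For a balanced graph, $\tilde L=L$ and $w=\mathbf 1/N$, and $\sum_i z_i$ again stays zero. Let $\Pi$ be the projection that subtracts the mean, and put $\hat q=\Pi q$. Then $\hat s=\Pi s$, and
$$\hat q'=-L\hat q-\kappa\hat s,\qquad(\kappa\hat s)'=\nu L\hat q+\kappa\Pi g'.$$
The eigenvalues of this system are the roots $\chi$ of $\chi^2+\ell\chi+\nu\ell=0$. Here $\ell$ ranges over the eigenvalues of $L$ on the zero-sum subspace, and $\operatorname{Re}\ell>0$ by Lemma 4.

As $\nu\to0$, the roots are $-\ell+O(\nu)$ and $-\nu+O(\nu^2)$. Fix $\nu$ so small that all of them have negative real part, and decrease $\mu$ accordingly. By (12),
$$\|\operatorname{diam}q\|+\kappa\|\hat s\|\le C(J+\kappa\|g'\|).$$
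With (13), this gives $\|u\|\le C(J+\kappa\|s\|+\kappa\|u\|)$. For small $\kappa$ we absorb the last term, and (14) follows. The other steps are unchanged, except that in Step 5 we use $s'=(\nu/\kappa)Lq+g'=O(\varepsilon)$. ∎

## 5. The lower bound

An algorithm assigns trajectories $x_1,\dots,x_N$ to each instance $(f_i)$. We call it **causal** if it has the following property. Suppose it produces $x$ on $(f_i)$, and another instance satisfies
$$\tilde f_i(x_i(t),t)=f_i(x_i(t),t)\qquad\text{for all }i\text{ and all }t\le t_1.$$
Then it produces the same $x$ on $[0,t_1]$ for $(\tilde f_i)$.

Every well-posed deterministic controller driven by the measurements, with fixed initial data, is causal. It may be centralized and may have unlimited memory.

For a positive continuous function $\delta$ on $[0,T)$, let $\mathcal F_\delta$ consist of the instances
$$
f_i(x,t)=\tfrac12|x|^2-b\,x^{(1)}+\zeta_i(t),\qquad b\in[0,1],\quad \zeta_i\in C^2,\quad|\zeta_i|\le1,\quad|\dot\zeta_i|+|\ddot\zeta_i|\le\delta .
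$$
Here $x^{(1)}$ is the first coordinate of $x$. The minimizer $(b,0,\dots,0)$ is constant, and only the offsets drift.

**Theorem 3.** Let $(\varepsilon,\Omega)$ be a $\lambda$-slow schedule for some $\lambda$, not necessarily small. Suppose that
$$\eta(t):=\varepsilon^2\max\{\Omega,\Omega^2\}/\delta\longrightarrow0\qquad\text{as }t\to T.$$
Then every causal algorithm fails (1) on some instance in $\mathcal F_\delta$, even though the constants in (1) may depend on the instance.

*Proof.* Suppose (1) holds on every instance. We use a gliding-hump construction: we repeatedly move the minimizer and hide the move in the offsets.

We construct instances $(b_n,\zeta^n)$, starting from $b_1=0$ and $\zeta^1=0$, and times $t_n\uparrow T$. The increments $\Delta_n=b_{n+1}-b_n$ and $H_i^n=\zeta_i^{n+1}-\zeta_i^n$ will satisfy
$$
0<\Delta_n\le2^{-n},\qquad|H_i^n|\le2^{-n},\qquad|\dot H_i^n|+|\ddot H_i^n|\le2^{-n}\delta. \tag{17}
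$$
All these instances, and their limit $(b_\infty,\zeta^\infty)$, then belong to $\mathcal F_\delta$.

*The inductive step.* Let $x^n$ be the trajectory on instance $n$, and put $v_i=(x_i^n)^{(1)}-b_n$. By (1), there is $K_n$ such that
$$|v_i|\le K_n\varepsilon,\qquad|\dot v_i|\le K_n\Omega\varepsilon,\qquad|\ddot v_i|\le K_n\Omega^2\varepsilon .$$
Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For a time $t_n$ to be chosen, set
$$\chi(t)=\chi_0\big(\tau(t)-\tau(t_n)\big),\qquad\Delta_n=(K_n+n)\varepsilon(t_n),\qquad H_i^n=\Delta_n(b_n+\chi v_i).$$

The first two conditions of (17) hold when $t_n$ is close to $T$, because $\varepsilon(t_n)\to0$.

For the third, slowness gives $|\dot\chi|=O(\Omega)$ and $|\ddot\chi|=O(\Omega^2)$, uniformly in $t_n$. The derivatives of $H_i^n$ vanish where $\tau(t)\ge\tau(t_n)+1$. Elsewhere,
$$
\frac{|\dot H_i^n|+|\ddot H_i^n|}{\delta}\le K_n'\,\frac{\varepsilon(t_n)}{\varepsilon(t)}\,\eta(t),\qquad \frac{\varepsilon(t_n)}{\varepsilon(t)}\le e^\lambda, \tag{18}
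$$
where $K_n'$ does not depend on $t_n$. Choose $t_*$ so that $K_n'e^\lambda\eta\le2^{-n}$ on $[t_*,T)$. On $[0,t_*]$, the first bound in (18) tends to zero uniformly as $t_n\to T$.

So (17) holds for every $t_n$ close enough to $T$. Choose such a $t_n$, later than the previous one, with $\tau(t_n)\ge n$.

*The moves are invisible.* For $t\le t_n$,
$$f_i^{n+1}(x_i^n(t),t)-f_i^n(x_i^n(t),t)=-\Delta_n(b_n+v_i)+\Delta_n(b_n+v_i)=0 .$$
By causality, instances $n$ and $n+1$ have the same trajectories and measurements on $[0,t_n]$. Since the times increase, so do all later instances.

Passing to the limit gives $f_i^\infty(x_i^n(t),t)=f_i^n(x_i^n(t),t)$ on $[0,t_n]$. By causality again, the trajectory $x^\infty$ of the limit instance equals $x^n$ on $[0,t_n]$. Therefore
$$b_\infty-(x_i^\infty)^{(1)}(t_n)\ge\Delta_n-|v_i(t_n)|\ge n\,\varepsilon(t_n)\qquad\text{for every }n.$$
This contradicts (1) for the limit instance. ∎

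## 6. Proof of Theorem 1

Fix $\kappa\le\kappa_0$, and let $C_1$ be the constant in (15). Use the schedule
$$\varepsilon=\varepsilon_0/\phi,\qquad\Omega=\omega\phi^{p+1},\qquad\varepsilon_0=1/(4C_1).$$
Since $\dot\phi/\phi=O(\phi^{p+1})$, this schedule is $c_1\kappa$-slow for all $\omega\ge\omega_0$. Here $\omega_0\ge1$ depends only on $c_1\kappa$, $\phi$ and $p$. A fixed strongly connected digraph satisfies (G) with constants independent of the schedule. Note that
$$
\Omega\varepsilon=\omega\varepsilon_0\phi^p,\qquad\Omega\varepsilon^2=\omega\varepsilon_0^2\phi^{p-1},\qquad\Omega^2\varepsilon^2=\omega^2\varepsilon_0^2\phi^{2p}. \tag{19}
$$

**Checking (D).** Assume $c\le\max\{2p,p-1\}$. We first show that $|\dot\zeta|=O(\phi^p)$.

If $p\le0$, this follows from $c\le p$. If $p>0$, Taylor's formula and the boundedness of $\zeta$ give
$$|\dot\zeta(t)|=O\big(1/a+a\,\phi(t)^{2p}\big)\qquad\text{for }0<a\le t.$$
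Take $a=\phi(t)^{-p}$ when this is at most $t$. Otherwise $t<\phi(t)^{-p}$, and $|\dot\zeta(t)|\le|\dot\zeta(0)|+O(t\,\phi(t)^{2p})=O(\phi(t)^p)$.

By the chain rule,
$$|\partial_t\nabla f_i|\le|\partial_\zeta\nabla F_i||\dot\zeta|,\qquad|\partial_tf_i|\le|\partial_\zeta F_i||\dot\zeta|,\qquad|\partial_t^2f_i|\le|\partial_\zeta F_i||\ddot\zeta|+|\partial_\zeta^2F_i||\dot\zeta|^2 .$$
Compare these with (19) on any set of points $x$ where (2) holds.

- The bound on $\partial_t\nabla f_i$ in (D) follows from $|\dot\zeta|=O(\phi^p)$.
- If $p\le-1$, then $c\le p-1$, and (D1) holds.
- If $p>-1$, then $c\le2p$, and (D2) holds. Its condition at $t=0$ holds because $\phi(0)=1$.

In each case we can take $D=O(1/\omega)$.

**Part (b).** Condition (D) holds on all of $\mathbb R^d$. Theorem 2 allows any value of $D$, so it applies for every $\omega\ge\omega_0$ and every initial position.

**Part (a).** Let $\bar E$ bound $E_0$ over the given initial positions, and put
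$$R_1=R+3\sqrt d\,C_1\bar E+1.$$
By compactness, (2) holds on the ball $|x|\le R_1$ for some $K$. So for large $\omega$, (D) holds on this ball with $D\le1$. Then $C_1(1+D)\varepsilon(0)\le1/2$.

The proof of Theorem 2 uses (D) only at $x^*$ and on segments joining points $x_i(\sigma)$ and $q_i(\tau)$. Hence Step 0 and (16) are valid as long as all $x_i$ and $q_i$ remain in the ball. But (16) gives $|x_i|,|q_i|\le R_1-1$ during that time, so they never reach its boundary. The whole proof of Theorem 2 therefore applies.

**Part (c).** Take $\delta=\phi^c$. By (19),
$$\eta=O\big(\phi^{\max\{2p,p-1\}-c}\big)\to0,$$
so Theorem 3 applies. Put $\zeta=(b,\zeta_1,\dots,\zeta_N)$. The costs in $\mathcal F_\delta$ are then fixed quadratic polynomials in $(x,\zeta)$, each strongly convex in $x$, with constant minimizers. They satisfy (2) and Assumptions 1 and 2 of [1] with uniform constants. ∎

## 7. Scope

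The upper bounds concern the new algorithm (5), and I make no claim that the algorithm of [1] attains them. As in [1], measurements are noise-free, the agents share a schedule, and the gain applied to the measurements grows as the error shrinks. The tuning needs bounds on $m$, $M$ and the network, and I have not optimized the constants. The agents transmit probe centres, so an implementation using only relative position sensing is not covered. Flat minima and unbounded minimizers, which [5] treats for one agent, are also not covered.
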